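\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\bf Lemma}
\newtheorem{proposition}[theorem]{\indent\bf Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\bf Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\pa}[2]{\langle #1,#2\rangle}
\newcommand{\PA}[2]{\langle\!\langle #1,#2\rangle\!\rangle}

\title{\uppercase{A Short Existence Proof for the Periodic Problem of
Doubly Nonlinear Evolution Equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\footnotetext{2020 \textit{Mathematics Subject Classification}.
Primary 47J35; Secondary 35B10, 35K55, 47H10.}
\footnotetext{\textit{Key words and phrases}. Doubly nonlinear evolution
equation, periodic solution, subdifferential, time translation, fixed point.}

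\begin{abstract}
Koike--\^Otani--Uchida \cite{KOU} proved that the equation
$d\psi(u')+\partial\phi(u)\ni f$ has a time-periodic solution in uniformly
convex Banach spaces, by means of three nested regularizations.
We prove their theorem with no regularization or discretization, applying
Kakutani's fixed point theorem once on a compact convex set of periodic curves.
Since this set is invariant under time translations, the energy identity
holds before the equation is solved, and this supplies the semicontinuity
needed for the fixed point argument.
The proof does not use uniform convexity, the differentiability of $\psi$,
or any growth bound on $\partial\phi$, so it also gives a more general result.
\end{abstract}

\section{Introduction}

Let $V$ be a real reflexive Banach space, $T>0$, $1<p<\infty$, and
$p':=p/(p-1)$. Given convex functionals $\psi,\phi$ on $V$ and
$f\in L^{p'}(0,T;V^*)$, we study the periodic problem
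\begin{equation*}
\text{(AP)}\quad
\begin{cases}
~\partial\psi(u'(t))+\partial\phi(u(t))\ni f(t)
   &\text{in }V^*,\quad t\in(0,T),\\
~u(0)=u(T).
\end{cases}
\end{equation*}
The model case is the parabolic equation
\begin{equation}\label{model}
\alpha(\partial_tu)-\nabla\cdot(|\nabla u|^{m-2}\nabla u)\ni f,
\end{equation}
in which $\alpha$ is a maximal monotone graph in $\R^2$.

The initial value problem for such equations goes back to Barbu \cite{Bar},
Arai \cite{Arai} and Colli--Visintin \cite{CV} in Hilbert spaces, and to
Colli \cite{C} in Banach spaces. Global-in-time variational approaches were
developed by Stefanelli \cite{Stef} and Akagi--Stefanelli \cite{ASC}.
Recently Pinzi--Riva--Savar\'e \cite{PRS} solved it without time
discretization, through a relaxation in spaces of measures and a minimax
theorem.

Less is known about the periodic problem. Akagi--Stefanelli \cite{ASP}
treated it in Hilbert spaces, with a maximal monotone operator of linear
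growth in place of $\partial\psi$. The Banach space theorem is due to
Koike--\^Otani--Uchida \cite{KOU} (see also the earlier report \cite{KO}),
and theirs is the only proof of it that we know.
They combine a Moreau--Yosida approximation of $\phi$ with an elliptic
regularization in time and the Schauder--Tychonoff theorem.
When the growth exponent of $\phi$ does not exceed $p$, they also add a small
multiple of a power of $\phi$, whose subdifferential is computed by a second
fixed point argument. Each of the three parameters is then removed by a
separate passage to the limit.

The purpose of this paper is to prove that theorem directly.
We freeze the term $\xi\in\partial\psi(u')$ and minimize
$\int_0^T(\phi(u)-\pa{f-\xi}{u})\,dt$ over a compact convex set $K$ of periodic
curves. The obstacle to a fixed point argument is the product
$\int_0^T\pa{\xi}{u'}\,dt$, because both factors are controlled only in weak
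topologies. However, if $K$ is invariant under time translations, then
comparing a minimizer with its own translates gives
\[
\int_0^T\pa{\xi}{u'}\,dt=\int_0^T\pa{f}{u'}\,dt .
\]
The right-hand side is weakly continuous, so the obstacle disappears.
The same identity shows that the constraint $u\in K$ is inactive when $K$ is
large.

Several ingredients come from earlier work. Freezing $\xi$, solving a convex
minimization problem, and seeking a fixed point in the weak topology of
$L^{p'}(0,T;V^*)$ is the scheme applied in \cite{KOU} to the regularized
equation. The use of the energy identity to identify $\xi$ is standard since
\cite{CV}, and its combination with Fenchel's inequality underlies \cite{Stef}.
The partition of unity argument in Step~2 is the one used for Ky Fan's minimax
inequality and its set-valued variants (see \cite{Bro,Fan72,Ha}).
Solving on a bounded set and then showing that the constraint is inactive is
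a classical device for variational inequalities \cite{HS}, as is the
derivation of an energy identity by varying the time variable.
Our contribution is the observation that a translation invariant constraint
preserves this identity and can replace all the regularizations.

Section 2 contains the notation, the assumptions and the results, and
Section 3 the proofs. In Section 4 we apply the result to \eqref{model} with
a convex constraint. Two standard facts of convex analysis are proved in the
Appendix, to keep the paper self-contained.

\section{Main Results}

\subsection{Preliminary}

We write $|\cdot|$ for the norms of $V$ and $V^*$, and $\pa{\cdot}{\cdot}$ for
their pairing. The space $\cV:=L^p(0,T;V)$ is reflexive, with dual
$\cV^*=L^{p'}(0,T;V^*)$ (see \cite[Chapter IV]{DU}). The norms of these two
spaces are denoted by $\|\cdot\|$ and their pairing by $\PA{\cdot}{\cdot}$.
Functions of $t$ are always extended $T$-periodically to $\R$. Put
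\[
W:=\{u\in W^{1,p}(0,T;V);~u(0)=u(T)\}.
\]
For $u\in W$, H\"older's inequality and the continuity of translations in
$\cV$ give
\begin{gather}
|u(t)-u(s)|\le|t-s|^{1/p'}\|u'\|\qquad\text{if }|t-s|\le T,\label{holder}\\
\frac{u(\cdot+h)-u}{h}=\frac1h\int_0^hu'(\cdot+s)\,ds\to u'
\quad\text{in }\cV\text{ as }h\to0.\label{quot}
\end{gather}

Let $\varphi$ be a proper convex functional on a reflexive Banach space $E$,
with effective domain $D(\varphi)$. By definition,
$\zeta\in\partial\varphi(v)$ means that $v\in D(\varphi)$ and
$\varphi(w)\ge\varphi(v)+\pa{\zeta}{w-v}$ for all $w\in E$. The conjugate
$\varphi^*(\zeta):=\sup_{w}\{\pa{\zeta}{w}-\varphi(w)\}$ is convex and weakly
lower semicontinuous (l.s.c.), and
\begin{equation}\label{fenchel}
\varphi^*(\zeta)-\pa{\zeta}{v}\ge-\varphi(v),\quad
\text{with equality if and only if }\zeta\in\partial\varphi(v).
\end{equation}
If $\varphi$ is bounded on bounded sets, then it is continuous and
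$\partial\varphi(v)\ne\varnothing$ for all $v$ (see \cite[Chapter I]{ET}).

Our only nonlinear tool is Kakutani's theorem in the following form.

\begin{proposition}[Fan \cite{Fan52}, Glicksberg \cite{Gli}]\label{KFG}
Let $Z$ be a nonempty compact convex subset of a locally convex Hausdorff
space. If $F:Z\to2^Z$ has nonempty convex values and a closed graph, then
$z\in F(z)$ for some $z\in Z$.
\end{proposition}

The next two facts are well known (for the second, see
\cite[Lemma 4.1]{C}) and are used only in the last step. Both are proved in
the Appendix. In them, $\varphi:V\to[0,\infty]$ is proper, l.s.c.\ and convex.

\begin{proposition}\label{local}
Let $z\in\cV$, $\varphi(z)\in L^1(0,T)$ and $g\in\cV^*$. Suppose that
\[
\int_0^T\big(\varphi(w)-\varphi(z)\big)\,dt\ge\PA{g}{w-z}
\]
whenever $w=(1-\theta)z+\theta x$ with $x\in D(\varphi)$,
$\theta\in C_c^\infty(0,T)$ and $0\le\theta\le1$.
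Then $g(t)\in\partial\varphi(z(t))$ for a.e.\ $t$.
\end{proposition}

\begin{proposition}\label{chain}
Let $u\in W$, $\varphi(u)\in L^1(0,T)$, $\eta\in\cV^*$, and
$\eta(t)\in\partial\varphi(u(t))$ for a.e.\ $t$. Then $\varphi(u(\cdot))$ is
absolutely continuous on $[0,T]$, with derivative $\pa{\eta}{u'}$.
\end{proposition}

\subsection{Assumptions}

The hypotheses of \cite{KOU} are the following.
\begin{itemize}
\item[(A.0)] $V$ and $V^*$ are uniformly convex, $X$ is a reflexive Banach
space, and the embeddings $X\hookrightarrow V$ and $V^*\hookrightarrow X^*$
are dense and compact.
\item[(A.1)] $\psi:V\to\R$ is convex with G\^ateaux derivative $d\psi$, and
$\phi:V\to(-\infty,\infty]$ is proper, l.s.c.\ and convex with
$D(\phi)\subset X$. For some $C>0$ and $m\in(1,\infty)$,
\begin{align}
&|v|^p\le C(\psi(v)+1),\quad|d\psi(v)|^{p'}\le C(|v|^p+1)
  &&\forall v\in V,\label{Apsi}\\
&|x|_X^m\le C(\phi(x)+1)&&\forall x\in D(\phi),\label{Aphi}\\
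&|\eta|_{X^*}^{m'}\le C(|x|_X^m+1)
  &&\forall x\in X,\ \eta\in\partial_X\phi_X(x),\label{Aup}
\end{align}
where $m':=m/(m-1)$ and $\partial_X\phi_X:X\to2^{X^*}$ is the subdifferential
of the restriction of $\phi$ to $X$.
\end{itemize}
We shall work under weaker conditions, which do not involve $X$.
\begin{itemize}
\item[(B.1)] $\psi:V\to[0,\infty)$ is convex, and there are $c_0,C_0>0$ such that
\[
c_0|v|^p-C_0\le\psi(v)\le C_0(|v|^p+1)\qquad\forall v\in V.
\]
\item[(B.2)] $\phi:V\to[0,\infty]$ is proper and convex, and the sets
$\{\phi\le r\}$, $r\in\R$, are compact in $V$. For each $\varepsilon>0$ there
is $C_\varepsilon$ such that
\[
|x|\le\varepsilon\phi(x)+C_\varepsilon\qquad\forall x\in V.
\]
\end{itemize}
Note that (B.1) makes $\psi$ continuous and (B.2) makes $\phi$ l.s.c.

\subsection{Statements of Main Results}

\begin{theorem}\label{Th1}
Let $V$ be reflexive and assume {\rm(B.1)} and {\rm(B.2)}.
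For each $f\in L^{p'}(0,T;V^*)$ there exist $u\in W$ and
$\xi,\eta\in L^{p'}(0,T;V^*)$ such that
\[
\xi(t)+\eta(t)=f(t),\quad\xi(t)\in\partial\psi(u'(t)),\quad
\eta(t)\in\partial\phi(u(t))\quad\text{for a.e.\ }t\in(0,T).
\]
Moreover, $\phi(u(\cdot))$ is absolutely continuous on $[0,T]$.
\end{theorem}

This contains the main theorem of \cite{KOU} (Theorem 2.7 in the arXiv
version), which reads as follows.

\begin{theorem}\label{Th2}
Assume {\rm(A.0)} and {\rm(A.1)}. For each $f\in L^{p'}(0,T;V^*)$ there exist
\[
u\in W^{1,p}(0,T;V)\cap L^\infty(0,T;X),\qquad\eta\in L^{p'}(0,T;V^*)
\]
such that $u(0)=u(T)$, $d\psi(u')\in L^{p'}(0,T;V^*)$, $\phi(u(\cdot))$ is
absolutely continuous on $[0,T]$, and
\[
d\psi(u'(t))+\eta(t)=f(t),\quad\eta(t)\in\partial\phi(u(t))
\quad\text{for a.e.\ }t\in(0,T).
\]
\end{theorem}

\begin{remark}
i) The proof uses neither \eqref{Aup} nor the uniform convexity in (A.0),
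except that the latter implies reflexivity. It does not distinguish between
$m>p$ and $m\le p$.

ii) The solvability of the elliptic regularization
\cite[Theorem 2.6]{KOU}, which is an intermediate step there, is not needed
here. We do not discuss it, nor structural stability, nor the non-potential
operators allowed in \cite{ASP}.
\end{remark}

\section{Proofs of Main Results}

\subsection{Scheme of Proofs}

Assume (B.1) and (B.2) until the proof of Theorem \ref{Th1} is complete.
Define convex functionals on $\cV$ by
\[
\Psi(v):=\int_0^T\psi(v(t))\,dt,\qquad\Phi(u):=\int_0^T\phi(u(t))\,dt .
\]
We proceed in four steps.
\begin{itemize}
\item[\bf Step 1] For a frozen $\xi$, we minimize $\Phi-\PA{f-\xi}{\cdot}$
over a compact set $K$ and obtain the energy identity.
\item[\bf Step 2] We find $\xi$ and a corresponding minimizer $u$ with
$\xi\in\partial\Psi(u')$.
\item[\bf Step 3] We bound $u$ independently of $K$ and remove the constraint.
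\item[\bf Step 4] We pass from integral inequalities to pointwise inclusions.
\end{itemize}

\subsection{Step 1 (Constrained Minimization)}

By (B.1),
\begin{equation}\label{growth}
c_0\|v\|^p-C_0T\le\Psi(v)\le C_0(\|v\|^p+T)\qquad\forall v\in\cV .
\end{equation}
Hence $\Psi^*$ is finite on $\cV^*$, and $\partial\Psi(v)\ne\varnothing$ for
all $v$. If $\zeta\in\partial\Psi(v)$, then $\PA{\zeta}{e}\le\Psi(v+e)$ for all
$e$, because $\Psi\ge0$. Taking the supremum over $\|e\|\le1$, we get
\begin{equation}\label{bdd}
\|\zeta\|\le b(r):=C_0\big((r+1)^p+T\big)
\qquad\text{if }\zeta\in\partial\Psi(v),\ \|v\|\le r .
\end{equation}
Fix $x_0\in D(\phi)$ and a number $M>T\phi(x_0)$, to be chosen in Step 3. Set
\[
K:=\{u\in W;~\|u'\|+\Phi(u)\le M\},\qquad
B:=\{\xi\in\cV^*;~\|\xi\|\le b(M)\}.
\]
We give $K$ the norm topology of $C([0,T];V)$, and $B$ the weak topology of
$\cV^*$, in which it is compact. The set $K$ is convex, contains the constant
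curve $x_0$, and is invariant under the translations $u\mapsto u(\cdot+h)$.

\begin{lemma}\label{compact}
The set $K$ is compact. On $K$, the functional $\Phi$ is l.s.c., and
$u\mapsto\PA{\zeta}{u'}$ is continuous for each $\zeta\in\cV^*$.
\end{lemma}

\begin{proof}
By \eqref{holder}, $K$ is equicontinuous. Let $u\in K$, $t\in[0,T]$ and
$0<h\le T$. Since $\Phi(u)\le M$, there is $s\in[t,t+h]$ with
$\phi(u(s))\le M/h$. Thus $u(t)$ lies within distance $Mh^{1/p'}$ of the
compact set $\{\phi\le M/h\}$. As $h$ is arbitrary, $\{u(t);~u\in K\}$ is
totally bounded, and $K$ is relatively compact by Ascoli's theorem.

Let $u_n\in K$ converge uniformly to $u$. The sequence $\{u_n'\}$ is bounded in
the reflexive space $\cV$, and each of its weak cluster points is the
distributional derivative of $u$. Hence $u\in W$ and
$u_n'\rightharpoonup u'$ in $\cV$. Fatou's lemma gives
$\Phi(u)\le\liminf\Phi(u_n)$. So $u\in K$, and all the assertions follow.
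\end{proof}

Therefore $Z:=B\times K$ is compact and convex. For $\xi\in B$ put
\[
J_\xi(u):=\Phi(u)-\PA{f-\xi}{u},
\]
let $S(\xi)$ be the set of minimizers of $J_\xi$ over $K$, and let
$\Gamma:=\{(\xi,u)\in Z;~u\in S(\xi)\}$.

\begin{lemma}\label{graph}
Each $S(\xi)$ is nonempty and convex, $\Gamma$ is closed in $Z$, and
\begin{equation}\label{energy}
\PA{\xi}{u'}=\PA{f}{u'}\qquad\forall(\xi,u)\in\Gamma .
\end{equation}
\end{lemma}

\begin{proof}
The first assertion holds because $J_\xi$ is convex and l.s.c.\ on the compact
convex set $K$. The pairing $\PA{\xi}{u}$ is jointly continuous on $Z$, since
\[
|\PA{\xi}{u}-\PA{\bar\xi}{\bar u}|
\le b(M)\|u-\bar u\|+|\PA{\xi-\bar\xi}{\bar u}| .
\]
Hence $\{(\xi,u)\in Z;~J_\xi(u)-J_\xi(w)\le0\}$ is closed for each $w\in K$,
and $\Gamma$ is the intersection of these sets.

Let $(\xi,u)\in\Gamma$ and $h\in\R$. Since $u(\cdot+h)\in K$ and
$\Phi(u(\cdot+h))=\Phi(u)$, the minimality of $u$ gives
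\[
\PA{f-\xi}{u(\cdot+h)-u}\le0 .
\]
Divide by $h$ and let $h\to+0$ and $h\to-0$. By \eqref{quot} we obtain
\eqref{energy}.
\end{proof}

\subsection{Step 2 (Fixed Point Argument)}

\begin{lemma}\label{fixed}
There exists $(\xi,u)\in\Gamma$ such that $\xi\in\partial\Psi(u')$.
\end{lemma}

\begin{proof}
For $\zeta\in B$ and $(\xi,u)\in Z$, define
\[
G_\zeta(\xi,u):=\Psi^*(\xi)-\Psi^*(\zeta)+\PA{\zeta-f}{u'} .
\]
This is concave in $\zeta$, and l.s.c.\ in $(\xi,u)$ by Lemma \ref{compact}.
By \eqref{energy},
\begin{equation}\label{gap}
G_\zeta(\xi,u)=\big[\Psi^*(\xi)-\PA{\xi}{u'}\big]
-\big[\Psi^*(\zeta)-\PA{\zeta}{u'}\big]\qquad\text{on }\Gamma .
\end{equation}

Suppose that the lemma is false. Given $(\xi,u)\in\Gamma$, pick
$\zeta\in\partial\Psi(u')$; then $\zeta\in B$ by \eqref{bdd}.
By \eqref{fenchel}, the second bracket in \eqref{gap} equals $-\Psi(u')$ and
the first is strictly larger, so $G_\zeta(\xi,u)>0$.
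Hence the compact set $\Gamma$ is covered by finitely many open sets
\[
U_j:=\{z\in Z;~G_{\zeta_j}(z)>0\},\qquad\zeta_j\in B,\quad j=1,\dots,k .
\]
Put $U_0:=Z\setminus\Gamma$, and let $\beta_0,\dots,\beta_k$ be a continuous
partition of unity on $Z$ subordinate to $U_0,\dots,U_k$. Define
\[
q(z):=\sum_{j=1}^k\beta_j(z)\zeta_j,\qquad
F(z):=\{q(z)\}\times S(\xi)\qquad\text{for }z=(\xi,u)\in Z .
\]
The map $q$ is continuous, and takes values in $B$ since $B$ is convex and
contains $0$. By Lemma \ref{graph}, $F:Z\to2^Z$ has nonempty convex values and
a closed graph. Proposition \ref{KFG} yields a point $z=(\xi,u)$ with
$\xi=q(z)$ and $z\in\Gamma$. In particular $\beta_0(z)=0$, so that
$\sum_{j=1}^k\beta_j(z)=1$. Now \eqref{gap} and the concavity in $\zeta$ give
\[
0=G_\xi(z)\ge\sum_{j=1}^k\beta_j(z)\,G_{\zeta_j}(z)>0,
\]
a contradiction.
\end{proof}

\subsection{Step 3 (Removal of the Constraint)}

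Let $(\xi,u)$ be given by Lemma \ref{fixed}, and put $\eta:=f-\xi$.
The constants $R_1,R_2,R_3$ below do not depend on $M$.
From \eqref{growth}, $\xi\in\partial\Psi(u')$ and \eqref{energy},
\[
c_0\|u'\|^p-C_0T\le\Psi(u')\le\Psi(0)+\PA{\xi}{u'}\le C_0T+\|f\|\,\|u'\| .
\]
Since $p>1$, this gives $\|u'\|\le R_1$. Then \eqref{bdd} gives
$\|\eta\|\le R_2:=\|f\|+b(R_1)$.

Choose $s\in[0,T]$ with $\phi(u(s))\le\Phi(u)/T$. By (B.2) and \eqref{holder},
\[
\max_t|u(t)|\le\frac{\varepsilon}{T}\Phi(u)+C_\varepsilon+T^{1/p'}R_1 .
\]
On the other hand, $J_\xi(u)\le J_\xi(x_0)$ implies
\[
\Phi(u)\le T\phi(x_0)+R_2T^{1/p}\big(\max_t|u(t)|+|x_0|\big).
\]
Take $\varepsilon:=T^{1/p'}/(2R_2)$. As $\Phi(u)$ is finite, these two
inequalities yield $\Phi(u)\le R_3$.

We now fix $M>\max\{T\phi(x_0),\,R_1+R_3\}$, so that $\|u'\|+\Phi(u)<M$.
Let $w\in W$ with $\Phi(w)<\infty$. By convexity, $(1-\tau)u+\tau w\in K$ for
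small $\tau>0$, and so
\[
J_\xi(u)\le J_\xi((1-\tau)u+\tau w)\le(1-\tau)J_\xi(u)+\tau J_\xi(w).
\]
Thus $J_\xi(u)\le J_\xi(w)$. Since the case $\Phi(w)=\infty$ is trivial, we
have shown that
\begin{equation}\label{VI}
\Phi(w)-\Phi(u)\ge\PA{\eta}{w-u}\qquad\forall w\in W .
\end{equation}

\subsection{Step 4 (Proofs of Theorems \ref{Th1} and \ref{Th2})}

\begin{proof}[\sc Proof of Theorem \ref{Th1}]
Since $\xi\in\partial\Psi(u')$, Proposition \ref{local} with
$(\varphi,z,g)=(\psi,u',\xi)$ gives $\xi(t)\in\partial\psi(u'(t))$ for a.e.\ $t$.
For $(\varphi,z,g)=(\phi,u,\eta)$, the comparison curves
$(1-\theta)u+\theta x$ of that proposition belong to $W$. Hence \eqref{VI} gives
$\eta(t)\in\partial\phi(u(t))$ for a.e.\ $t$.
Finally, $\phi(u(\cdot))$ is absolutely continuous by Proposition \ref{chain}.
\end{proof}

\begin{proof}[\sc Proof of Theorem \ref{Th2}]
The uniformly convex space $V$ is reflexive. After adding $1$ to $\psi$ and
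$\phi$, both are nonnegative. Condition (B.1) follows from \eqref{Apsi} and
$\psi(v)\le\psi(0)+|d\psi(v)|\,|v|$. The sublevel sets of $\phi$ are closed in
$V$ and, by \eqref{Aphi}, bounded in $X$; so they are compact in $V$.
Moreover \eqref{Aphi} gives $|x|\le C'(\phi(x)+1)^{1/m}$ with $m>1$, and (B.2)
follows. Thus Theorem \ref{Th1} applies, and $\xi=d\psi(u')$ because
$\partial\psi(v)=\{d\psi(v)\}$.

Since $\phi(u(\cdot))$ is continuous on $[0,T]$, \eqref{Aphi} shows that $u$ is
bounded in $X$. Being also continuous in $V$, it is weakly continuous in the
reflexive space $X$, hence strongly measurable in $X$ by Pettis' theorem.
Therefore $u\in L^\infty(0,T;X)$.
\end{proof}

\section{Application}

Theorem \ref{Th1} allows multivalued dissipation and convex constraints in
\eqref{model}. Let $\Omega\subset\R^d$ be a bounded domain, $1<m<\infty$, and
$1<p<dm/(d-m)_+$. We assume the following.
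\begin{itemize}
\item[(a.1)] $a:\Omega\to[a_1,a_2]$ is measurable, where $0<a_1\le a_2<\infty$.
\item[(a.2)] $\alpha=\partial j$, where $j:\R\to[0,\infty)$ is convex and
$c|s|^p-C\le j(s)\le C(|s|^p+1)$ for some $c,C>0$.
\item[(a.3)] $\mathcal C$ is a nonempty closed convex subset of
$W_0^{1,m}(\Omega)$.
\end{itemize}

\begin{theorem}
Assume {\rm(a.1)--(a.3)}. For each $f\in L^{p'}(\Omega\times(0,T))$ there exist
$u\in W^{1,p}(0,T;L^p(\Omega))$ and $\xi\in L^{p'}(\Omega\times(0,T))$ such that
$u(0)=u(T)$, $u(t)\in\mathcal C$ for all $t$, $\xi\in\alpha(\partial_tu)$ a.e.,
and, for a.e.\ $t$,
\[
\int_\Omega\Big((\xi-f)(w-u)
+a|\nabla u|^{m-2}\nabla u\cdot\nabla(w-u)\Big)\,dx\ge0
\qquad\forall w\in\mathcal C .
\]
\end{theorem}

\begin{proof}
Take $V=L^p(\Omega)$ and $\psi(v)=\int_\Omega j(v)\,dx$. Let
$\phi(w)=\frac1m\int_\Omega a|\nabla w|^m\,dx$ for $w\in\mathcal C$, and
$\phi=\infty$ elsewhere. Condition (B.1) is clear. The sublevel sets of $\phi$
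are weakly compact in $W_0^{1,m}(\Omega)$, so (B.2) follows from the compact
embedding $W_0^{1,m}(\Omega)\hookrightarrow L^p(\Omega)$ and $m>1$.
Apply Theorem \ref{Th1}. As usual, $\xi(t)\in\partial\psi(u'(t))$ means that
$\xi\in\alpha(\partial_tu)$ a.e.\ in $\Omega$. The inequality follows by testing
$f(t)-\xi(t)\in\partial\phi(u(t))$ with $u(t)+\tau(w-u(t))$ and letting
$\tau\to+0$.
\end{proof}

The choice $\mathcal C=W_0^{1,m}(\Omega)$ with single-valued $\alpha$ gives the
equation treated in \cite[Section 5]{KOU}. The obstacle problem
$\mathcal C=\{w\ge0\}$ is not covered there: with $X=W_0^{1,m}(\Omega)$, the set
$\partial_X\phi_X(0)$ contains every nonpositive functional, so \eqref{Aup}
fails.

\appendix
\section{Appendix}

\begin{proof}[\sc Proof of Proposition \ref{local}]
Put $k:=\varphi(z)-\pa{g}{z}\in L^1(0,T)$. Convexity gives
$\varphi(w)-\varphi(z)\le\theta\,(\varphi(x)-\varphi(z))$, so the hypothesis
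implies
\[
\int_0^T\theta(t)\big(\varphi(x)-\pa{g(t)}{x}-k(t)\big)\,dt\ge0 .
\]
As $\theta$ is arbitrary, the expression in parentheses is nonnegative a.e.,
and hence at every common Lebesgue point of $g$ and $k$. These points form a
set of full measure that does not depend on $x$. At each of them,
$\varphi(x)\ge\varphi(z(t))+\pa{g(t)}{x-z(t)}$ for all $x\in D(\varphi)$.
\end{proof}

\begin{proof}[\sc Proof of Proposition \ref{chain}]
The function $y:=\varphi(u(\cdot))$ is l.s.c.\ and locally integrable on $\R$.
For a.e.\ $s$ and every $t$,
\begin{equation}\label{sub}
y(t)\ge y(s)+\pa{\eta(s)}{u(t)-u(s)} .
\end{equation}
For $h\ne0$ let $y_h(t):=\frac1h\int_t^{t+h}y(s)\,ds$, and let $I$ be the
interval with endpoints $t$ and $t+h$. Averaging \eqref{sub} over $s\in I$ and
using H\"older's inequality, we get
\[
y_h(t)\le y(t)+\frac1{|h|}\int_I|\eta|\,ds\int_I|u'|\,ds
\le y(t)+\|\eta\|_{L^{p'}(I;V^*)}\|u'\|_{L^p(I;V)} .
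\]
Together with the lower semicontinuity of $y$, this shows that $y_h(t)\to y(t)$
in $[0,\infty]$ as $h\to0$, for every $t$.

Fix $t_1<0$ with $y(t_1)<\infty$, and let $t_2>t_1$. Putting $t=s+h$ in
\eqref{sub} and integrating over $s\in(t_1,t_2)$, we obtain
\[
h\big(y_h(t_2)-y_h(t_1)\big)\ge\int_{t_1}^{t_2}\pa{\eta(s)}{u(s+h)-u(s)}\,ds .
\]
Divide by $h$ and let $h\to+0$ and $h\to-0$. By \eqref{quot},
$y(t_2)-y(t_1)=\int_{t_1}^{t_2}\pa{\eta}{u'}\,ds$ for every $t_2>t_1$, which
proves the assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASC} G. Akagi and U. Stefanelli,
Weighted energy-dissipation functionals for doubly nonlinear evolution,
J. Funct. Anal. \textbf{260} (2011), 2541--2578.

\bibitem{ASP} G. Akagi and U. Stefanelli,
Periodic solutions for doubly nonlinear evolution equations,
J. Differential Equations \textbf{251} (2011), 1790--1812.

\bibitem{Arai} T. Arai,
On the existence of the solution for
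$\partial\varphi(u'(t))+\partial\psi(u(t))\ni f(t)$,
J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{26} (1979), 75--96.

\bibitem{Bar} V. Barbu,
Existence theorems for a class of two point boundary problems,
J. Differential Equations \textbf{17} (1975), 236--257.

\bibitem{Bro} F. E. Browder,
The fixed point theory of multi-valued mappings in topological vector spaces,
Math. Ann. \textbf{177} (1968), 283--301.

\bibitem{C} P. Colli,
On some doubly nonlinear evolution equations in Banach spaces,
Japan J. Indust. Appl. Math. \textbf{9} (1992), 181--203.

\bibitem{CV} P. Colli and A. Visintin,
On a class of doubly nonlinear evolution equations,
Comm. Partial Differential Equations \textbf{15} (1990), 737--756.

\bibitem{DU} J. Diestel and J. J. Uhl, Jr.,
\textit{Vector Measures}, Amer. Math. Soc., Providence, 1977.

\bibitem{ET} I. Ekeland and R. Temam,
\textit{Convex Analysis and Variational Problems},
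North-Holland, Amsterdam, 1976.

\bibitem{Fan52} K. Fan,
Fixed-point and minimax theorems in locally convex topological linear spaces,
Proc. Nat. Acad. Sci. U.S.A. \textbf{38} (1952), 121--126.

\bibitem{Fan72} K. Fan,
A minimax inequality and applications, in \textit{Inequalities III},
Academic Press, New York, 1972, 103--113.

\bibitem{Gli} I. L. Glicksberg,
A further generalization of the Kakutani fixed point theorem, with application
to Nash equilibrium points,
Proc. Amer. Math. Soc. \textbf{3} (1952), 170--174.

\bibitem{Ha} C.-W. Ha,
On a minimax inequality of Ky Fan,
Proc. Amer. Math. Soc. \textbf{99} (1987), 680--682.

\bibitem{HS} P. Hartman and G. Stampacchia,
On some non-linear elliptic differential-functional equations,
Acta Math. \textbf{115} (1966), 271--310.

\bibitem{KO} M. Koike and M. \^Otani,
On the existence of periodic solutions of doubly nonlinear abstract evolution
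equations (in Japanese), RIMS K\^oky\^uroku \textbf{1856} (2013), 12--23.

\bibitem{KOU} M. Koike, M. \^Otani and S. Uchida,
Periodic problems for doubly nonlinear evolution equations,
J. Convex Anal. \textbf{29} (2022), 939--974; arXiv:2010.11570.
Theorem and section numbers refer to the arXiv version.

\bibitem{PRS} A. Pinzi, F. Riva and G. Savar\'e,
A direct method for doubly nonlinear equations via convexification in spaces of
measures and duality, preprint (2026), arXiv:2602.09808.

\bibitem{Stef} U. Stefanelli,
The Brezis--Ekeland principle for doubly nonlinear equations,
SIAM J. Control Optim. \textbf{47} (2008), 1615--1642.

\end{thebibliography}
\end{document}
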